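\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\db}{\overline{\partial}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title[Transversality for a fixed complex structure]{Transversality for holomorphic curves with Lagrangian boundary and a fixed complex structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

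\begin{abstract}
Holomorphic curves with Lagrangian boundary are usually made regular by perturbing the almost complex structure, which destroys integrability. We show that it is enough to move the Lagrangian. Fix any compatible almost complex structure on a symplectic manifold of dimension at least four. After a generic Hamiltonian perturbation of the boundary condition, every holomorphic curve with boundary, of any genus and with any number of corners, is a branched cover of a simple curve, and every simple curve is regular. In particular all Floer strips and polygons are regular, so that Floer homology in a K\"ahler manifold can be computed with the given complex structure. We also obtain the four-dimensional case of Lazzarini's factorization theorem.
\end{abstract}

\maketitle

\section{Introduction}

Lagrangian Floer theory counts holomorphic curves with boundary on Lagrangian submanifolds. The counts make sense when the curves are regular, that is, when the linearized Cauchy--Riemann equation is surjective. The usual way to arrange this is to choose a generic almost complex structure, often one which varies over the domain (cf.\ \cite{Fl,Oh1,MS}). In a K\"ahler manifold this has a cost. The perturbed curves are no longer complex curves, and arguments which use holomorphic functions, forms or bundles cannot be applied to them.

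Floer homology is unchanged by Hamiltonian isotopies of the Lagrangians. It is thus natural to ask whether one can keep the complex structure and obtain regularity by moving only the boundary condition. Oh \cite{Oh2} showed that this works for discs which have an injective point \emph{on the boundary}; see also \cite{GK}. The same hypothesis appears in Li's work on the Thomas--Yau conjecture \cite[Proposition 3.20]{Li}, where integrability is essential. As far as we know, it has remained open whether the hypothesis can be removed.

The difficulty has no counterpart for closed curves. A curve with boundary need not be a cover of a simple curve, and a curve which is injective in the interior need not have any injective boundary point. Kwon and Oh \cite{KO} and Lazzarini \cite{La1,La2} showed how to cut a disc into multiply covered pieces, but this does not give the regularity of the original disc.

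In our main result (Theorem \ref{thm:main} in Section \ref{sec:main}) we answer the question in every real dimension $2n\ge4$ and for every compatible almost complex structure $J$. For a generic Hamiltonian perturbation of the Lagrangian, each $J$-holomorphic curve covers a curve with a dense set of injective boundary points, and all curves of the latter kind are regular. There is no restriction on genus, index or energy, and the Lagrangian may be immersed. Nothing is claimed about the regularity of nontrivial covers, or of closed curves, which are not affected by the perturbation.

The proof rests on a property of the boundary condition alone. We call a Lagrangian \emph{thin} if it meets every open piece of holomorphic curve in a set of length zero. Open pieces of curves form an infinite dimensional family, so a dimension count does not show that thin Lagrangians exist. By elliptic regularity, however, this family has very small metric entropy in the sense of Kolmogorov and Tikhomirov \cite{KT}. In Section \ref{sec:thin} we use this to show that one random perturbation works for all the pieces at once. Sets of length zero are removable for bounded holomorphic functions, and this leads to the factorization of curves with thin boundary condition. Regularity then follows by Oh's method. In Section \ref{sec:examples} we apply the theorem to strips, polygons and discs, and show that it fails for $n=1$.

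The closest earlier results concern a \emph{generic} almost complex structure. For $n\ge3$ and generic $J$, Lazzarini \cite{La2} proved that a curve with boundary on an embedded Lagrangian covers a simple curve. Perrier \cite{Pe} extended this, again for $n\geq 3$ and generic $J$, to discs with corners on an immersed Lagrangian, and applied it to Floer homology. These results give no information on a prescribed $J$, and they do not include the case $n=2$.

\section{Holomorphic curves framework}

\subsection{Geometric setting}\label{ss:setting}

Let $(M,\omega)$ be a symplectic manifold of dimension $2n$ and let $J$ be a smooth $\omega$-compatible almost complex structure. Let $L$ be a closed $n$-manifold, possibly disconnected, and let $\iota:L\to M$ be a Lagrangian immersion.

By Weinstein's theorem, $\iota$ extends to a local symplectomorphism $\Psi:N\to M$, where $N$ is an open neighbourhood of the zero section in $T^*L$. Put
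$$\cP=\{f\in C^\infty(L)\mid df(L)\subset N\},\qquad \iota_f=\Psi\circ df,\qquad \Lambda_f=\iota_f(L).$$
With the $C^\infty$ topology, $\cP$ is a Baire space. A subset is \emph{residual} if it contains a countable intersection of open dense sets. Let $\cP^*\subset\cP$ be the open dense set of $f$ for which the only multiple points of $\iota_f$ are transverse double points.

The main case is the disjoint union $L=L_0\sqcup\dots\sqcup L_d$ of embedded Lagrangians. Then each $\iota_f(L_j)$ is the image of $L_j$ under a Hamiltonian diffeomorphism of $M$, which tends to the identity as $f\to0$.

By \emph{length} we always mean one-dimensional Hausdorff measure. We write $D_r\subset\CC$ for the open disc of radius $r$.

\subsection{Curves with boundary and corners}

Fix $f\in\cP^*$. Let $S$ be a compact connected Riemann surface with nonempty boundary and interior $S^\circ$. Let $\Gamma\subset\partial S$ be a finite set, possibly empty, and put $\dot S=S\setminus\Gamma$.

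\begin{definition}\label{def:curve}
A \textbf{curve with boundary on $\Lambda_f$} consists of continuous maps $u:S\to M$ and $\gamma:\partial\dot S\to L$ such that
\begin{itemize}
\item $u$ is nonconstant, and on $\dot S$ it is smooth and $J$-holomorphic with finite energy;
\item $\iota_f\circ\gamma=u$ on $\partial\dot S$;
\item at each $z\in\Gamma$ the map $\gamma$ has two different one-sided limits.
\end{itemize}
The points of $\Gamma$ are the \textbf{corners}. The \textbf{type} of a corner is the pair of these limits, ordered by the orientation of $\partial S$.
\end{definition}

\begin{definition}\label{def:simple}
A point $z\in\partial\dot S$ is an \textbf{injective boundary point} if $du(z)\ne0$ and $u^{-1}(u(z))\cap\partial S=\{z\}$. The curve is \textbf{simple} if
\begin{enumerate}
\item $u^{-1}(u(z))=\{z\}$ for a dense set of $z\in S^\circ$, and
\item the injective boundary points are dense in $\partial S$.
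\end{enumerate}
\end{definition}

Since $\partial S$ is compact, the injective boundary points form an open subset of it.

\begin{definition}
A curve $u$ is a \textbf{cover of degree $m$} of a curve $v:S'\to M$ with corners $\Gamma'$ if $u=v\circ p$, where $p:S\to S'$ is a holomorphic branched covering of degree $m$, with $p^{-1}(\partial S')=\partial S$ and $p^{-1}(\Gamma')=\Gamma$, and without branch points on the boundary.
\end{definition}

\subsection{The linearized equation}

We use strip-like coordinates near the corners. In these coordinates $du$ decays exponentially with all its derivatives \cite{RS}. For $q>2$ the linearized Cauchy--Riemann operator
$$D_u:W^{1,q}(\dot S;u^*TM,\gamma^*TL)\longrightarrow L^q(\dot S;T^{*0,1}\dot S\otimes u^*TM)$$
is Fredholm \cite{Fl,MS}. We write $\im D_u$ for its image, and we also apply the differential operator $D_u$ to sections which do not satisfy the boundary condition. For every vector field $V$ on $\dot S$, tangent to the boundary or not,
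\begin{equation}\label{eq:reparam}
D_u(du(V))=du(\db V).
\end{equation}
This follows in the interior by differentiating the Cauchy--Riemann expression of $u$ composed with the flow of $V$, and on the boundary by continuity.

Let $\Omega_c^{0,1}(T\dot S)$ be the space of smooth $(0,1)$-forms with values in $T\dot S$ which vanish near the corners. Its elements are the infinitesimal variations of the complex structure of the domain.

\begin{definition}\label{def:regular}
The curve $u$ is \textbf{regular} if the subspace
$$R_u=\im D_u+du\bigl(\Omega^{0,1}_c(T\dot S)\bigr)$$
is the whole target of $D_u$.
\end{definition}

\begin{remark}\label{rk:regular}
This is the usual notion. Any element of $\Omega^{0,1}_c(T\dot S)$ is the sum of a tangent vector to a Teichm\"uller slice and a form $\db V$, where $V$ is a vector field on $S$ which is tangent to $\partial S$ and vanishes on $\Gamma$. For such $V$ the section $du(V)$ lies in the domain of $D_u$. By \eqref{eq:reparam} we may therefore replace $\Omega^{0,1}_c(T\dot S)$ by the tangent space of the slice. If $S$ is a disc with at most three corners, then the slice is a point and regularity means that $D_u$ is onto.
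\end{remark}

\subsection{Local properties}\label{ss:local}

We recall two facts on nonconstant $J$-holomorphic maps from connected surfaces without boundary (see \cite[\S2.4]{MS}).
\begin{itemize}
\item[(L1)] The critical points are isolated, and so are the preimages of any point.
\item[(L2)] Two embedded $J$-holomorphic discs through a point either coincide near that point, or have an isolated intersection there.
\end{itemize}
We also need unique continuation from the boundary.

\begin{lemma}\label{lem:uc}
Let $g$ be a smooth map from a closed half disc to $\CC^k$ with $|\db g|\le C|g|$. If $g$ vanishes on the diameter, then $g=0$.
\end{lemma}

\begin{proof}
Extend $g$ by zero to the whole disc. The extension is Lipschitz, satisfies the same inequality almost everywhere, and vanishes on an open set. By the Carleman similarity principle \cite[\S2.3]{MS} it vanishes identically.
\end{proof}

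In a local complex frame, the lemma applies to solutions of any real linear equation of Cauchy--Riemann type. In particular, a curve is not constant on any boundary arc. Hence $\gamma$ is determined by $u$, and we omit it from the notation.

\section{Thin boundary conditions}\label{sec:thin}

\subsection{The thinness condition}

\begin{definition}
A closed subset $\Lambda\subset M$ is \textbf{$J$-thin} if $c^{-1}(\Lambda)$ has length zero for every nonconstant $J$-holomorphic map $c$ from an open disc to $M$.
\end{definition}

\begin{remark}
If $J$ is integrable, a real analytic Lagrangian is never thin, because each real analytic arc in it lies on a complex curve. This is why we work with $C^\infty$ perturbations.
\end{remark}

\begin{prop}\label{prop:thin}
Suppose that $n\ge2$. Let $\cJ$ be a set of compatible almost complex structures which is compact in the $C^\infty_{\rm loc}$ topology. Then there is a residual set of $f\in\cP$ for which $\Lambda_f$ is $J$-thin for all $J\in\cJ$.
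\end{prop}

The proof occupies the rest of this section.

\subsection{Reduction to open conditions}\label{ss:open}

Pull back the structures in $\cJ$ to $N$. Countably many open sets on which $\Psi$ is an embedding cover $N$, so it suffices to make the graph of $df$ thin in $N$.

A chart $x$ on $L$ gives cotangent coordinates $(x,y)$, in which this graph is $y=\nabla f(x)$. Choose countably many closed balls $B\subset N$ in such coordinates, whose interiors cover $N$. For one of these balls and an integer $k\ge1$, let $\cC(B,k)$ be the set of maps
$$c=(x_c,y_c):D_2\to B$$
which are holomorphic for some $J\in\cJ$ and satisfy
$$k^{-1}\le|dc(\zeta)e|\le k\qquad\text{for all }\zeta\in D_2,\ e\in S^1 .$$
By elliptic bootstrapping \cite[Appendix B.4]{MS}, $\cC(B,k)$ is compact in $C^\infty_{\rm loc}$. In particular it is bounded in $C^r(\overline D_1)$ for every $r$.

For $c\in\cC(B,k)$ and $(\zeta,e)\in\overline D_1\times S^1$ put
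\begin{equation}\label{eq:defect}
\Delta_{c,f}(\zeta,e)=\bigl|y_c-\nabla f(x_c)\bigr|+\bigl|dy_c\,e-\nabla^2f(x_c)\,dx_c\,e\bigr|,
\end{equation}
where the right hand side is evaluated at $\zeta$. The \emph{tangency set} is the compact set
$$T(c,f)=\{\zeta\in\overline D_1\mid \Delta_{c,f}(\zeta,e)=0\text{ for some }e\in S^1\}.$$
Let $\cO(B,k)$ be the set of $f\in\cP$ such that, for each $c\in\cC(B,k)$, the set $x_c(T(c,f))\subset\RR^n$ can be covered by finitely many open sets whose diameters have sum less than $1/k$.

\begin{lemma}\label{lem:open}
Each set $\cO(B,k)$ is open. If $f$ lies in all of them, then $\Lambda_f$ is $J$-thin for all $J\in\cJ$.
\end{lemma}

\begin{proof}
Suppose that $f_i\to f\in\cO(B,k)$ and that the covering condition fails for $(c_i,f_i)$. We may assume that $c_i\to c\in\cC(B,k)$. An open cover of $x_c(T(c,f))$ also covers $x_{c_i}(T(c_i,f_i))$ for large $i$, which is a contradiction.

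Now let $f$ lie in all the $\cO(B,k)$, and let $c\in\cC(B,k)$. The families $\cC(B,k)$ increase with $k$, so $x_c(T(c,f))$ has length zero. The same then holds for $c(T(c,f))$, which lies on the graph of $\nabla f$, and for $T(c,f)$, because $c$ is an immersion. At a non-isolated zero of $y_c-\nabla f(x_c)$, the differential of this map has a kernel. So the zeros in $\overline D_1$ which are not in $T(c,f)$ are isolated, and hence countable. It follows that the preimage of the graph in $\overline D_1$ has length zero.

Finally, a nonconstant holomorphic map to $N$ has only countably many critical points, and near any other point a rescaling of it belongs to some $\cC(B,k)$.
\end{proof}

\subsection{Random perturbations}

By Lemma \ref{lem:open}, Proposition \ref{prop:thin} is a consequence of the next lemma.

\begin{lemma}\label{lem:dense}
If $n\ge2$, then each set $\cO(B,k)$ is dense in $\cP$.
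\end{lemma}

\begin{proof}
Write $\cC=\cC(B,k)$. Fix $f\in\cP$ and an integer $\ell\ge3$. We find elements of $\cO(B,k)$ arbitrarily close to $f$ in $C^\ell$. Let $\delta>0$ be small and put
$$\rho=\delta^\ell,\qquad \tau=\rho^{2n}\delta^{n+1},\qquad \nu=\lceil\delta^{-1/2}\rceil .$$
Constants below may depend on $f$, $\ell$ and $\cC$, but not on $\delta$, on the individual map $c\in\cC$, or on the random choices.

\smallskip
\emph{Step 1. The perturbation.}
Consider the closed cubes $Q_i$ of side $\delta$, with centres $q_i\in\delta\ZZ^n$, which meet the projection $x(B)$. There are $O(\delta^{-n})$ of them. Let $Q_i'$ be the concentric cube of side $3\delta/2$. Fix a smooth function $\beta$ which is supported in $(-1,1)^n$ and equals $1$ near $[-\frac34,\frac34]^n$.

Choose pairs $(a_i,A_i)$, each consisting of a vector in $\RR^n$ and a symmetric $n\times n$ matrix, independently and uniformly in the unit ball of the space of such pairs. Put
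$$\tilde f=f+\rho\sum_i\beta\Bigl(\frac{x-q_i}{\delta}\Bigr)\Bigl(\langle a_i,x-q_i\rangle+\tfrac12\langle A_i(x-q_i),x-q_i\rangle\Bigr).$$
The supports of the summands have bounded overlap, so $\|\tilde f-f\|_{C^\ell}=O(\delta)$. In particular $\tilde f\in\cP$ for small $\delta$, and $\tilde f$ is uniformly bounded in $C^3$. Hence $\Delta_{c,\tilde f}$ is uniformly Lipschitz in $(\zeta,e)$, and there is a constant $C_0$ such that
\begin{equation}\label{eq:lip}
|\Delta_{c,\tilde f}-\Delta_{c',\tilde f}|\le C_0\|c-c'\|_{C^1(\overline D_1)}\qquad\text{for }c,c'\in\cC .
\end{equation}

Divide the indices into $2^n$ classes according to the value of $q_i/\delta$ modulo $2$. If $i\ne j$ are in the same class, then the $j$-th summand vanishes near $Q_i'$.

\smallskip
\emph{Step 2. One curve and one cube.}
For $c\in\cC$ let $E(c,i)$ be the event that
$$\Delta_{c,\tilde f}(\zeta,e)\le C_0\tau\quad\text{for some $(\zeta,e)\in\overline D_1\times S^1$ with }x_c(\zeta)\in Q_i' .$$
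Fix a class and condition on all the pairs outside it. For $i$ in this class, $E(c,i)$ then depends only on $(a_i,A_i)$. We claim that its conditional probability satisfies
\begin{equation}\label{eq:prob}
\PP(E(c,i))\le C\tau^{2n-3}\rho^{-2n}.
\end{equation}

The set of $(\zeta,e)$ with $x_c(\zeta)\in Q_i'$ has a $\tau$-dense subset with $O(\tau^{-3})$ elements. If $E(c,i)$ occurs, then $\Delta_{c,\tilde f}\le C\tau$ at one of these elements. Fix one of them, and write $x=x_c(\zeta)$ and $b=dx_c(\zeta)e$. The inequality $\Delta_{c,\tilde f}(\zeta,e)\le C\tau$ gives $|dy_c(\zeta)e|\le C(|b|+\tau)$. Since $|dc(\zeta)e|\ge1/k$, for small $\delta$ it can hold only if $|b|\ge b_0$, where $b_0>0$ is a constant.

The pair $(\nabla\tilde f(x),\nabla^2\tilde f(x)b)\in\RR^{2n}$ is an affine function of $(a_i,A_i)$, with linear part
$$(a,A)\longmapsto\rho\,\bigl(a+A(x-q_i),\,Ab\bigr).$$
For any $b'\in\RR^n$ there is a symmetric matrix $A$ with $Ab=b'$ and $|A|\le3|b'|/|b|$. So if $|b|\ge b_0$, this linear map has a right inverse of norm $O(\rho^{-1})$. The pair therefore lies in a given ball of radius $C\tau$ with probability $O((\tau/\rho)^{2n})$. Summing over the $O(\tau^{-3})$ elements proves \eqref{eq:prob}.

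\smallskip
\emph{Step 3. One curve and all cubes.}
Since $n\ge2$, the right hand side of \eqref{eq:prob} is at most $C\tau\rho^{-2n}=C\delta^{n+1}$. The sum of these probabilities over the class is thus $O(\delta)$, and we may assume that it is at most $1/2$. The events are conditionally independent, so the probability that at least $\nu$ of them occur is at most $2^{-\nu}$. This bound holds for every value of the conditioning, and hence unconditionally. Adding over the classes we get
\begin{equation}\label{eq:many}
\PP\bigl(E(c,i)\text{ occurs for at least }2^n\nu\text{ indices }i\bigr)\le 2^{n-\nu}.
\end{equation}

\smallskip
\emph{Step 4. All curves.}
We have $\tau=\delta^K$ with $K=2n\ell+n+1$. Apply Lemma \ref{lem:entropy} in the Appendix with $\varepsilon=1/(4K)$. It gives a subset $\cC'\subset\cC$ which is $\tau$-dense in the norm of $C^1(\overline D_1)$ and has at most $\exp(C\delta^{-1/4})$ elements. For small $\delta$ we have $\exp(C\delta^{-1/4})\,2^{n-\nu}<1$. By \eqref{eq:many} there is then a choice of $\tilde f$ such that, for every $c'\in\cC'$, fewer than $2^n\nu$ of the events $E(c',i)$ occur.

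Given $c\in\cC$, take $c'\in\cC'$ within distance $\tau$ of it. If $x_c(T(c,\tilde f))$ meets $Q_i$, then $E(c',i)$ occurs, by \eqref{eq:lip} and because $\tau\le\delta/4$. So $x_c(T(c,\tilde f))$ is covered by the interiors of fewer than $2^n\nu$ cubes $Q_i'$. The sum of their diameters is $O(\delta^{1/2})$, which is less than $1/k$ for small $\delta$. Thus $\tilde f\in\cO(B,k)$.
\end{proof}

\section{The Main Theorem}\label{sec:main}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $(M,\omega)$ be a symplectic manifold of dimension $2n\ge4$, let $J$ be any compatible almost complex structure, and let $\iota:L\to M$ be a Lagrangian immersion of a closed manifold. There is a residual set of $f\in\cP^*$ for which the curves with boundary on $\Lambda_f$ have the following properties.
\begin{enumerate}
\item Every curve is a cover of a simple curve.
\item Every simple curve is regular.
\item Every curve which has exactly one corner of some type is simple and regular.
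\end{enumerate}
Moreover, for any compact set $\cJ$ of compatible almost complex structures, there is a residual set of $f$ for which {\rm(1)} holds for all $J\in\cJ$ at once.
\end{theorem}

Statement (3) follows from (1) and (2), because in a cover of degree $m$ the number of corners of each type is divisible by $m$. In \S\ref{ss:factor} and \S\ref{ss:inj} we prove that (1) holds whenever $f\in\cP^*$ and $\Lambda_f$ is $J$-thin. Together with Proposition \ref{prop:thin} this gives (1) and the last assertion. Statement (2) is proved in \S\ref{ss:reg}.

\subsection{Preliminaries}

We use the following classical results.
\begin{itemize}
\item[(C1)] A closed set of length zero in a connected Riemann surface has connected and dense complement. Bounded holomorphic functions on the complement extend across it (Painlev\'e's theorem; see \cite{Ga}).
\item[(C2)] The symmetric powers of a noncompact Riemann surface are Stein manifolds. Thus they embed as closed submanifolds of some $\CC^k$.
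\item[(C3)] A Riemann surface with finitely generated fundamental group is the complement, in a closed Riemann surface, of finitely many disjoint points and closed discs with analytic boundary (see \cite{St}).
\end{itemize}

\begin{lemma}\label{lem:border}
Let $S$ be as in Definition \ref{def:curve}, and let $p$ be a proper holomorphic map from $S^\circ$ onto a Riemann surface $X$. Then $X$ is the interior of a compact Riemann surface $S'$ with boundary, and $p$ extends to a branched covering $S\to S'$ without branch points on the boundary.
\end{lemma}

\begin{proof}
The lift of $p$ to the covering of $X$ defined by $p_*\pi_1(S^\circ)$ is proper and open, and hence onto. So this covering is finite, and $\pi_1(X)$ is finitely generated. By (C3), each end of $X$ is a puncture or a collar of a boundary circle.

Since $p$ is proper and onto, it maps each end of $S^\circ$ into an end of $X$, and every end of $X$ arises in this way. If one of them were a puncture, the composition of $p$ with a local coordinate would be a nonconstant holomorphic function on a collar in $S^\circ$ which tends to zero along a boundary circle. This is impossible, so $X$ is the interior of a compact surface $S'$. By Schwarz reflection, $p$ extends holomorphically across $\partial S$. Its derivative does not vanish there, because it maps the inner side of $\partial S$ to the inner side of $\partial S'$.
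\end{proof}

\subsection{Thinness implies factorization}\label{ss:factor}

In this subsection and the next one, $f\in\cP^*$ and $\Lambda=\Lambda_f$ is $J$-thin.

\begin{prop}\label{prop:factor}
Every curve $u:S\to M$ with boundary on $\Lambda$ is a cover of a curve $v:S'\to M$ such that $v^{-1}(v(z))=\{z\}$ for a dense set of interior points $z$.
\end{prop}

\begin{proof}
\emph{Step 1. A covering outside a set of length zero.}
This step follows the argument for closed curves in \cite[\S2.5]{MS}. Let $U=S\setminus u^{-1}(\Lambda)$. It is an open subset of $S^\circ$, and $S^\circ\setminus U$ has length zero by thinness. The map $u:U\to M\setminus\Lambda$ is proper. By (L1) its fibres are finite, and its critical values form a closed discrete subset $Y_0$ of $M\setminus\Lambda$.

Near a point of $u(U)\setminus Y_0$, the image is a finite union of embedded holomorphic discs through that point. Let $Y_1$ be the set of points at which two of these discs have different germs. By (L2), $Y_1$ is closed and discrete in $M\setminus(\Lambda\cup Y_0)$. Put
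$$U_0=U\setminus u^{-1}(Y_0\cup Y_1).$$
Then $S^\circ\setminus U_0$ is closed in $S^\circ$ and has length zero, so $U_0$ is connected and dense. The set $u(U_0)$ is an embedded $J$-holomorphic surface, and $u:U_0\to u(U_0)$ is a proper local biholomorphism. It is therefore a covering of some finite degree $m$. Taking fibres, we get a holomorphic map
$$\Phi:U_0\to\Sym^m(S^\circ),\qquad\Phi(z)=u^{-1}(u(z)).$$

\smallskip
\emph{Step 2. Extension of $\Phi$.}
Let $\sigma$ be the solution of $\Delta\sigma=1$ on $S$ with zero boundary values, for some conformal metric. Then $\sigma<0$ on $S^\circ$. Enlarge $S$ to an open Riemann surface $\widehat S$, so small that $\sigma$ has a smooth subharmonic extension to it.

The map $\Phi$ takes values in the compact subset $\Sym^m(S)$ of $\Sym^m(\widehat S)$. By (C1) and (C2) it extends to a holomorphic map $\Phi:S^\circ\to\Sym^m(\widehat S)$, again with values in $\Sym^m(S)$. By continuity, $z\in\Phi(z)$ for all $z$.

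Consider the continuous function
$$z\longmapsto\max\{\sigma(z')\mid z'\in\Phi(z)\}.$$
Outside a discrete set the points of $\Phi(z)$ are distinct, and locally they are holomorphic functions of $z$. So this function is subharmonic there, and being continuous it is subharmonic on all of $S^\circ$. It is nonpositive everywhere and negative on $U_0$. By the maximum principle it is negative everywhere. Thus $\Phi$ maps $S^\circ$ to $\Sym^m(S^\circ)$. This map is proper, because $z\in\Phi(z)$.

\smallskip
\emph{Step 3. The quotient surface.}
By Remmert's proper mapping theorem, $\Phi(S^\circ)$ is an irreducible analytic curve. Let $X$ be its normalization and let $p:S^\circ\to X$ be the lift of $\Phi$. It is proper and onto, so Lemma \ref{lem:border} extends it to a branched covering $p:S\to S'$.

For $z\in U_0$ we have $\Phi^{-1}(\Phi(z))=u^{-1}(u(z))$. Indeed, if $\Phi(z')=\Phi(z)$ then $z'\in\Phi(z)$, and the other inclusion is clear. The normalization map is bijective outside a discrete set, so
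\begin{equation}\label{eq:fibres}
p^{-1}(p(z))=u^{-1}(u(z))
\end{equation}
for a dense set of $z\in S^\circ$. The fibres of $p$ vary continuously, so $u$ is constant on every fibre. Hence $u=v\circ p$ for a continuous map $v:S'\to M$. This map has finite energy. It is smooth and $J$-holomorphic away from $p(\Gamma)$ and the branch values, and also at the branch values by removal of singularities \cite[Theorem 4.1.2]{MS}.

Near the boundary, $p$ is a local biholomorphism. The boundary lift of $u$, and hence its corners and their types, are determined by the germs of $u$ (see \S\ref{ss:local}). So the lift descends to $S'$, and $\Gamma$ is a union of fibres of $p$. Thus $v$ is a curve and $u$ is a cover of it. The injectivity statement is \eqref{eq:fibres}.
\end{proof}

\subsection{Thinness implies boundary injectivity}\label{ss:inj}

\begin{prop}\label{prop:inj}
The curve $v$ in Proposition \ref{prop:factor} is simple.
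\end{prop}

\begin{proof}
Suppose that some open arc $I\subset\partial\dot S'$ contains no injective boundary point. We first find two disjoint boundary arcs with the same image.

The values of $v$ at the corners and at the critical points on the boundary form a compact set $Y$. It has length zero by the area formula. Since $v$ is not constant on $I$, there is a compact arc $I_0\subset I$ on which $v$ is an embedding, with $v(I_0)\cap Y=\emptyset$. Each point of $v(I_0)$ has a second preimage in $\partial S'$. This preimage is outside $I_0$, and it is neither a corner nor a critical point. The set of all such boundary points is a countable union of compact arcs $I_1,I_2,\dots$ on which $v$ is an embedding. By Baire's theorem, some $v(I_j)$ contains a subarc of $v(I_0)$.

We therefore have two disjoint half discs in $S'$ which $v$ embeds as surfaces $H_1$ and $H_2$ with a common boundary arc in $\Lambda$. Near an interior point of this arc, choose smooth coordinates $(z,w)\in\CC\times\CC^{n-1}$ such that
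$$H_1=\{\operatorname{Im}z\ge0,\ w=0\}$$
and $J$ is the standard complex structure at the points of $H_1$. To obtain them, complete a tangent field of $H_1$ to a complex frame of $TM|_{H_1}$, extend smoothly, and exponentiate.

Along the common arc both surfaces have the same tangent plane, namely the complex line spanned by the tangent to the arc. So near the origin $H_2$ is a graph $w=g(z)$ over either the upper or the lower half disc, and $g$ and $dg$ vanish on the diameter.

Suppose that it is the upper half disc. The tangent planes of the graph are $J$-invariant, and at $(z,g(z))$ the structure $J$ differs from the standard one by $O(|g(z)|)$. Hence $|\db g|\le C|g|$, and $g=0$ by Lemma \ref{lem:uc}. Two disjoint open subsets of $S'$ then have the same image, which contradicts Proposition \ref{prop:factor}.

Suppose that it is the lower half disc. Then $H_1\cup H_2$ is, near the origin, a surface of class $C^{1,1}$ without boundary whose tangent planes are $J$-invariant. The induced complex structure is Lipschitz, so it has isothermal coordinates of class $C^1$ by the Korn--Lichtenstein theorem. They give a $J$-holomorphic embedding of an open disc, which is smooth by elliptic regularity. Its image contains an arc of $\Lambda$, which contradicts thinness.
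\end{proof}

\subsection{Boundary injectivity implies generic regularity}\label{ss:reg}

This part of the proof follows the method of Oh \cite{Oh2} (cf.\ also \cite{Li}). We give it in the generality we need.

Let $f\in\cP^*$, and let $h\in C^\infty(L)$ vanish near the preimages of the double points. The variation $X_h=\frac{d}{dt}\big|_{t=0}\iota_{f+th}$ is a vector field along $\iota_f$, and with the appropriate sign convention $\omega(X_h,\cdot)=dh$ on $TL$. Given a curve $u$, choose a smooth section $\xi_h$ of $u^*TM$ which vanishes near the corners and has boundary values $X_h\circ\gamma$. Modulo $\im D_u$, the form $D_u\xi_h$ is independent of this choice. It is the derivative of the Cauchy--Riemann equation with respect to the boundary condition.

\begin{lemma}\label{lem:span}
If $u$ has an injective boundary point, then there is a finite dimensional space $E$ of such functions $h$ for which $R_u+\{D_u\xi_h\mid h\in E\}$ is the whole target of $D_u$.
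\end{lemma}

\begin{proof}
The space $R_u$ is closed and has finite codimension. It thus suffices to show that a continuous functional $\eta$ which annihilates $R_u$ and all the $D_u\xi_h$ is zero.

By elliptic regularity (see \cite[Appendix C]{MS}), $\eta$ is given by a section which is smooth on $\dot S$, up to the boundary, and solves the formal adjoint equation. For every smooth section $\xi$ of $u^*TM$ vanishing near the corners, Green's formula gives
$$\eta(D_u\xi)=\int_{\partial\dot S}\theta(\xi)\,ds .$$
Here $s$ is a parameter on the boundary, and the covector $\theta(s)\in T^*_{u(s)}M$ is obtained from $\eta(s)$ by a linear isomorphism. Since $\eta$ annihilates $\im D_u$, the covector $\theta(s)$ vanishes on the Lagrangian subspace $T_{\gamma(s)}L$. Hence
$$\theta(s)=\omega(\,\cdot\,,W(s))\qquad\text{with }W(s)\in T_{\gamma(s)}L .$$

The injective boundary points form an open set, so we can choose one, say $z_0$, whose image is not a double point. There is a neighbourhood of $\gamma(z_0)$ in $L$ whose preimage under $\gamma$ is a short arc around $z_0$. We take coordinates on it such that $\gamma(s)=(s,0,\dots,0)$. For $j\ge2$, let $h$ be $\varphi(x_1)x_j$ times a cutoff function in $x_2,\dots,x_n$, where $\varphi$ is an arbitrary function with small support. Then
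$$0=\eta(D_u\xi_h)=\int dh(W)\,ds=\int\varphi(s)W_j(s)\,ds .$$
It follows that $W=\lambda\gamma'$ near $z_0$, for some real function $\lambda$.

To show that $\lambda=0$ we vary the domain. Let $s+it$ be a holomorphic coordinate near $z_0$. Let $V$ be a vector field supported near $z_0$ with boundary values $\varphi(s)\partial_t$. By \eqref{eq:reparam}, $D_u(du(V))$ lies in $R_u$. On the boundary $du(V)=\varphi J\gamma'$, so
$$0=\eta\bigl(D_u(du(V))\bigr)=\int\varphi\,\lambda\,\omega(J\gamma',\gamma')\,ds=-\int\varphi\,\lambda\,|\gamma'|^2ds .$$
Thus $\lambda=0$, and $\eta$ vanishes on a boundary arc. By Lemma \ref{lem:uc} and unique continuation in the interior, $\eta=0$.
\end{proof}

\begin{proof}[Proof of (2) in Theorem \ref{thm:main}]
Let $u_0$ be a simple curve with boundary on $\Lambda_{f_0}$, where $f_0\in\cP^*$. Because the double points are transverse, for $f$ near $f_0$ there are diffeomorphisms of $M$ which carry $\Lambda_{f_0}$ to $\Lambda_f$. They can be chosen to depend continuously on $f$, and smoothly in finite dimensional families. Using them, we describe the curves near $u_0$ with boundary on $\Lambda_f$ as the solutions of an equation
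$$F(f,x)=0 .$$
Here $x$ lies in a ball in the product of the domain of $D_{u_0}$ and a Teichm\"uller slice. The map $F$ is smooth when $f$ is restricted to a finite dimensional family, and its derivatives depend continuously on $(f,x)$. The operator $\partial_xF$ is Fredholm. By Remark \ref{rk:regular}, a solution is regular exactly when $\partial_xF$ is onto.

Let $E$ be given by Lemma \ref{lem:span} for $u_0$. A sufficiently small closed neighbourhood $\mathcal N$ of $(f_0,0)$ has two properties.
\begin{itemize}
\item The derivative of $F$ in the directions of $E$ and $x$ together is onto at all points near $\mathcal N$.
\item The projection $F^{-1}(0)\cap\mathcal N\to\cP^*$ is proper.
\end{itemize}
The first holds because surjectivity is an open condition. The second is the local properness of Fredholm maps: by the implicit function theorem, a solution $x$ is a continuous function of $f$ and of its component in the finite dimensional space $\ker\partial_xF(f_0,0)$.

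Let $Z_{\mathcal N}$ be the set of $f$ for which there is a nonregular solution $(f,x)\in\mathcal N$. It is closed by the second property. By the first, for each $f$ the solutions near $\mathcal N$ which lie over $f+E$ form a smooth finite dimensional manifold. The nonregular solutions are the critical points of its projection to $f+E$. By Sard's theorem, $Z_{\mathcal N}\cap(f+E)$ has measure zero in $f+E$. Hence $Z_{\mathcal N}$ is nowhere dense.

There are countably many topological types of domain, and for each type the space of pairs $(f,u)$ is second countable. So the interiors of countably many neighbourhoods $\mathcal N$ contain all pairs in which $u$ is simple. For $f$ outside the union of the corresponding sets $Z_{\mathcal N}$, every simple curve is regular. This completes the proof of the Main Theorem.
\end{proof}

\section{Examples}\label{sec:examples}

In the first three examples we assume that $n\ge2$.

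\subsection{Example 1 (Strips and polygons)}

Let $L_0,\dots,L_d$ be closed embedded Lagrangians, with $d\ge1$. A \emph{polygon} is a disc with at least two corners whose sides lie on Lagrangians with pairwise different indices. A polygon with two corners is a Floer strip. The corners of a polygon have pairwise different types, so (3) in the Main Theorem applies to the disjoint union of the $L_j$.

\begin{corollary}\label{cor:polygons}
Let $J$ be any compatible almost complex structure, for instance the complex structure of a K\"ahler manifold. There are arbitrarily $C^\infty$-small Hamiltonian perturbations of $L_0,\dots,L_d$ which are pairwise transverse, have no triple intersections, and for which every nonconstant $J$-holomorphic polygon is simple and regular.
\end{corollary}

\begin{corollary}\label{cor:floer}
Let $(M,\omega,J)$ be a closed K\"ahler manifold. Let $(L_0,L_1)$ be a monotone pair of Lagrangians as in \cite{Oh1}, with minimal Maslov numbers at least $3$. After a generic Hamiltonian perturbation of $L_0$ and $L_1$, the count modulo $2$ of the $J$-holomorphic strips of index one defines a differential, and its homology is $HF(L_0,L_1;\ZZ/2)$.
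\end{corollary}

\begin{proof}
By Corollary \ref{cor:polygons} and Remark \ref{rk:regular}, $D_u$ is onto for all nonconstant strips. These strips therefore have index at least one. Constant strips are regular of index zero, by transversality. A disc or sphere bubble contributes at least $3$ to the index, whether or not it is regular. So no bubbles occur in limits of strips of index at most two. These are the transversality and compactness statements required for the construction in \cite{Oh1}. The usual continuation maps identify the resulting homology with the one defined by a generic time-dependent almost complex structure.
\end{proof}

\subsection{Example 2 (Discs)}

Let $L$ be embedded. If a disc covers a curve with domain $S'$, then $\pi_1(S')$ is finite by the proof of Lemma \ref{lem:border}, so $S'$ is a disc. A regular disc of Maslov index $\mu$ has $\dim\ker D_u=n+\mu$, and this kernel contains the three-dimensional space of infinitesimal reparametrizations. The Main Theorem thus gives the following.

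\begin{corollary}
Fix $J$. After a generic Hamiltonian perturbation of $L$, every nonconstant $J$-holomorphic disc with boundary on $L$ is a cover of a regular simple disc of Maslov index at least $3-n$. In particular, a closed Lagrangian with vanishing Maslov class in a K\"ahler surface has arbitrarily small Hamiltonian perturbations which bound no nonconstant holomorphic disc for the given complex structure.
\end{corollary}

\subsection{Example 3 (Generic almost complex structures)}

One can also fix the Lagrangian and vary $J$. For $n\ge3$ the factorization in the next statement is due to Lazzarini \cite{La2}. Our proof includes symplectic four-manifolds.

\begin{corollary}
Let $L\subset M$ be a closed embedded Lagrangian. For a residual set of compatible almost complex structures $J$, every curve with boundary on $L$ is a cover of a simple curve.
\end{corollary}

\begin{proof}
By Propositions \ref{prop:factor} and \ref{prop:inj}, it suffices to show that $L$ is $J$-thin for a residual set of $J$. Take $\Psi$ to be an embedding. For each $B$ and $k$, consider the set of $J$ such that $0\in\cO(B,k)$, where $\cO(B,k)$ is defined using $\cJ=\{J\}$. This set is open, by the argument of Lemma \ref{lem:open} applied to a convergent sequence $J_i\to J$. The intersection of these sets consists exactly of the $J$ for which $L$ is thin. So we need only show that such $J$ are dense.

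Given $J$, Proposition \ref{prop:thin} provides Hamiltonian diffeomorphisms $\phi$, arbitrarily close to the identity, for which $\phi(L)$ is $J$-thin. Then $\phi^*J$ is compatible with $\omega$ and close to $J$, and $L$ is $\phi^*J$-thin.
\end{proof}

\subsection{Example 4 (Slit spheres)}

Regard the closed upper half plane, with the point at infinity added, as a disc. The map $z\mapsto z^2$ takes it to a real line $\CC\PP^1\subset\CC\PP^n$, with boundary on $\RR\PP^n$. It is injective in the interior, so it is not a cover of degree greater than one. On the boundary it is two-to-one, except at two critical points. Thus (1) in the Main Theorem can fail before perturbation, in every dimension.

For $n=1$ the failure persists. If $L$ is any smoothly embedded circle in $\CC\PP^1$, the Riemann map onto the complement of a closed subarc of $L$ is a disc with the same properties. So the hypothesis $n\ge2$ cannot be dropped.

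\section{Appendix: Covering Lemma}

The following estimate is a weak form of a theorem of Kolmogorov and Tikhomirov \cite{KT}. We include the short proof.

\begin{lemma}\label{lem:entropy}
Let $\cC$ be a set of smooth maps $\overline D_1\to\RR^d$ which is bounded in $C^r$ for every $r$. For each $\varepsilon>0$ there is a constant $C$ such that, for $0<\tau<1/2$, the set $\cC$ has a subset which is $\tau$-dense in the $C^1$ norm and has at most $\exp(C\tau^{-\varepsilon})$ elements.
\end{lemma}

\begin{proof}
Fix an integer $r>2/\varepsilon$. Choose a $\tau^{1/r}$-dense set of $O(\tau^{-2/r})$ points in $\overline D_1$. For each $c\in\cC$, round the components of all derivatives of order at most $r$ at these points to multiples of $\tau$. The rounded values divide $\cC$ into at most
$$\exp\bigl(C\tau^{-2/r}\log(1/\tau)\bigr)\le\exp(C'\tau^{-\varepsilon})$$
classes. By Taylor's theorem and the bound in $C^{r+1}$, two maps in the same class differ by $O(\tau)$ in $C^1$. Take one map from each class, and replace $\tau$ by a fixed small multiple of itself.
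\end{proof}

\begin{thebibliography}{Oh2}

\bibitem[Fl]{Fl} A. Floer, \emph{The unregularized gradient flow of the symplectic action}, Comm. Pure Appl. Math. \textbf{41} (1988), 775--813.

\bibitem[Ga]{Ga} J. Garnett, \emph{Analytic Capacity and Measure}, Lecture Notes in Math. \textbf{297}, Springer, 1972.

\bibitem[GK]{GK} B. Guilfoyle and W. Klingenberg, \emph{Fredholm-regularity of holomorphic discs in plane bundles over compact surfaces}, arXiv:1812.00707.

\bibitem[KT]{KT} A. N. Kolmogorov and V. M. Tikhomirov, \emph{$\varepsilon$-entropy and $\varepsilon$-capacity of sets in function spaces}, Uspekhi Mat. Nauk \textbf{14} (1959), no.~2, 3--86.

\bibitem[KO]{KO} D. Kwon and Y.-G. Oh, \emph{Structure of the image of (pseudo)-holomorphic discs with totally real boundary condition}, Comm. Anal. Geom. \textbf{8} (2000), 31--82.

\bibitem[La1]{La1} L. Lazzarini, \emph{Existence of a somewhere injective pseudo-holomorphic disc}, Geom. Funct. Anal. \textbf{10} (2000), 829--862.

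\bibitem[La2]{La2} L. Lazzarini, \emph{Relative frames on $J$-holomorphic curves}, J. Fixed Point Theory Appl. \textbf{9} (2011), 213--256.

\bibitem[Li]{Li} Y. Li, \emph{Thomas--Yau conjecture and holomorphic curves}, arXiv:2203.01467.

\bibitem[MS]{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic Curves and Symplectic Topology}, 2nd ed., Amer. Math. Soc. Colloq. Publ. \textbf{52}, 2012.

\bibitem[Oh1]{Oh1} Y.-G. Oh, \emph{Floer cohomology of Lagrangian intersections and pseudo-holomorphic disks I}, Comm. Pure Appl. Math. \textbf{46} (1993), 949--993.

\bibitem[Oh2]{Oh2} Y.-G. Oh, \emph{Fredholm theory of holomorphic discs under the perturbation of boundary conditions}, Math. Z. \textbf{222} (1996), 505--520.

\bibitem[Pe]{Pe} A. Perrier, \emph{Structure of $J$-holomorphic disks with immersed Lagrangian boundary conditions}, arXiv:1808.01849.

\bibitem[RS]{RS} J. Robbin and D. Salamon, \emph{Asymptotic behaviour of holomorphic strips}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{18} (2001), 573--612.

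\bibitem[St]{St} E. L. Stout, \emph{Bounded holomorphic functions on finite Riemann surfaces}, Trans. Amer. Math. Soc. \textbf{120} (1965), 255--285.

\end{thebibliography}

\end{document}
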